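\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, dsfont, enumitem}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bone}{\mathds 1}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\title{Necessary and sufficient conditions in the Marcinkiewicz--Zygmund SLLN for mixed moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\gamma\in(0,2)$ we characterize the mixed moving average processes with non-negative kernel that obey the Marcinkiewicz--Zygmund strong law of order $\gamma$. No restriction is placed on the L\'evy basis or on the shape of the kernel. For $\gamma>1$ the criterion is an integral test, which also gives the almost sure growth under general normalizations up to a constant factor. The law of the iterated logarithm holds if and only if the asymptotic variance is finite. As a consequence, we remove the logarithmic factor from the known bounds and reach the critical exponent they left out.
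\end{abstract}

\section{Introduction}

For sums $S_n$ of independent copies of $Y$ and $\gamma\in(0,2)$, the Marcinkiewicz--Zygmund strong law of large numbers (SLLN) is an equivalence: suitably centered, $S_n$ is $o(n^{1/\gamma})$ almost surely if and only if $\E|Y|^\gamma<\infty$. Under dependence one usually has sufficient conditions only; see \cite{LS} for linear processes and \cite{Cuny} for stationary sequences under projective conditions.

We prove an equivalence for the mixed moving average (MMA) processes
\begin{equation}\label{eq:mma}
X(t)=\int_{V\times\R}f(x,t-s)\,\Lambda(\dd x,\dd s),\qquad X^*(t)=\int_0^tX(u)\,\dd u,
\end{equation}
where $f\ge0$ and $\Lambda$ is a L\'evy basis with generating quadruple $(a,b,\lambda,\pi)$. Examples include superpositions of Ornstein--Uhlenbeck (supOU) processes, trawl processes and L\'evy driven moving averages. The question is when
\begin{equation}\label{eq:MZ}
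\lim_{t\to\infty}\frac{X^*(t)-\bone(\gamma\ge1)\,t\,\E X^*(1)}{t^{1/\gamma}}=0\quad\text{a.s.}
\end{equation}

The closest earlier work is that of Grahovac, Kevei and Mihal\v{c}i\'c \cite{GKM}, which extends the results of Grahovac and Kevei \cite{GK} on supOU processes. With $f_1(x)=\int f(x,v)\,\dd v$, their main condition is
\begin{equation}\label{eq:C}\tag{$C_\gamma$}
\int_V\int_\R(|z|f_1(x))^\gamma\,\bone(|z|f_1(x)>1)\,\lambda(\dd z)\pi(\dd x)<\infty .
\end{equation}
They take $b=0$ and impose bounds on the temporal shape of an integrable kernel. If the small jumps are integrable, they deduce \eqref{eq:MZ} from \eqref{eq:C}, and the law of the iterated logarithm (LIL) from $(C_2)$. Otherwise their result depends on exponents $\alpha,\beta$ with $f_1\in L^{1+\alpha}(\pi)$ and $\int_{|z|\le1}|z|^\beta\lambda(\dd z)<\infty$. For $\beta\le1+\alpha$ they obtain the bound $O(t^{1/\gamma}\log t)$. For $\beta>1+\alpha$ they obtain \eqref{eq:MZ} when $\gamma<(1-\alpha/\beta)^{-1}$ and the large jumps satisfy \eqref{eq:C}. The purely Gaussian case is treated separately. The corresponding limit theorems in distribution were recently proved by Grahovac and Miki\'c \cite{GM}.

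Our results hold for an arbitrary L\'evy basis and an arbitrary non-negative kernel, which need not be integrable.
\begin{itemize}
\item For $1<\gamma<2$, \eqref{eq:MZ} is equivalent to an integral test in terms of $f,b,\lambda,\pi$. The same test determines the upper limit of the centered process, up to a constant factor, under general normalizations (Theorem~\ref{thm:main}).
\item For $\gamma\le1$, \eqref{eq:MZ} holds if and only if a level set of a fractional maximal function of the kernel has finite measure (Theorem~\ref{thm:small}).
\item The LIL holds if and only if $(b+\int z^2\dd\lambda)\int f_1^2\dd\pi<\infty$ (Theorem~\ref{thm:lil}).
\end{itemize}
In particular, the factor $\log t$ in \cite{GK,GKM} can be deleted, with $O$ improved to $o$ for $\gamma<2$, and $\gamma=(1-\alpha/\beta)^{-1}$ is allowed. The shape assumptions can be dropped, except for one $L^2$ bound when $\beta>1+\alpha$. For the usual models our test reduces to a moment condition (Theorem~\ref{thm:moment}). In general it is more delicate, as Section~\ref{sec:counter} shows.

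The form of the test is modelled on Nagaev's criterion for independent summands \cite{Nagaev}. Sufficiency rests on the association of the increments of $X^*$ and the maximal inequality of Newman and Wright \cite{NW}. The main difficulty is necessity, because one Poisson point can influence $X^*$ on many time scales. We extract independent random variables, one for each scale, that together control all scales. The construction adapts the sparse families of dyadic harmonic analysis (see \cite{LN}).

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Examples are in Section~\ref{sec:examples} and proofs in Section~\ref{sec:proofs}.

\section{Preliminaries and assumptions}\label{sec:prelim}

We write $\wedge$ and $\vee$ for minimum and maximum, $u_+=u\vee0$, and $\|\cdot\|_2$ for the norm of $L^2(\pi\times\Leb)$. The relation $\asymp$ means that the ratio of the two sides stays between positive constants.

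\subsection{L\'evy bases}

Let $V$ be a Borel space with a $\sigma$-finite measure $\pi$. Let $\Lambda$ be an independently scattered random measure on $V\times\R$ with
\[
\log\E e^{i\theta\Lambda(A)}=(\pi\times\Leb)(A)\Big(i\theta a-\frac{b\theta^2}2+\int_\R\big(e^{i\theta z}-1-i\theta z\bone(|z|\le1)\big)\lambda(\dd z)\Big).
\]
Its Gaussian part is denoted by $\Lambda^G$. Its jumps form a Poisson random measure $\mu$ on $V\times\R\times\R$ with intensity $\nu(\dd x,\dd s,\dd z)=\pi(\dd x)\,\dd s\,\lambda(\dd z)$.

Integrals are understood as in \cite{RR}. If $g\ge0$ is $\Lambda$-integrable, then $\int g\,\dd\Lambda$ is infinitely divisible with Gaussian variance $b\|g\|_2^2$, and its L\'evy measure is the image of $\nu$ under $zg(x,s)$. Its mean is finite if and only if $\int|z|g\bone(|z|g>1)\dd\nu<\infty$. In that case it equals its mean plus $\int g\,\dd\Lambda^G+\int zg\,\dd(\mu-\nu)$.

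\subsection{Mixed moving average processes}

For a measurable $f\colon V\times\R\to[0,\infty)$ put
\[
f_1(x)=\int_\R f(x,v)\,\dd v\in[0,\infty],\qquad G_t(x,s)=\int_{-s}^{t-s}f(x,v)\,\dd v .
\]
The function $G_t$ is non-decreasing in $t$. By Tonelli's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:G}
G_t\le f_1,\qquad\int_\R G_t\,\dd s=tf_1,\qquad\int_\R G_t^2\,\dd s\le t^2\int_\R f(x,v)^2\dd v .
\end{equation}
When $\E|X^*(1)|<\infty$ we write $\bar X(t)=X^*(t)-t\,\E X^*(1)$.

\subsection{Assumptions}

The following assumption is in force throughout. It says only that $X^*$ exists, has its natural representation and is not deterministic.

\begin{assumption}\label{as:1}
The process $X^*$ is continuous, and for each $t>0$ the function $G_t$ is $\Lambda$-integrable with $X^*(t)=\int G_t\,\dd\Lambda$ a.s. Moreover, $f$ is not a.e.\ zero and $(b,\lambda)\ne(0,0)$.
\end{assumption}

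The representation holds under the standing assumption of \cite{GKM}, by Lemma 2.1 there. The next assumption is used only to turn our criterion into a moment condition.

\begin{assumption}\label{as:2}
We have $f_1\in L^1(\pi)$ and $f(x,v)=0$ for $v<0$, and there is $K\ge1$ such that for all $x$
\begin{align}
\int_0^\infty vf(x,v)\,\dd v&\le Kf_1(x)^2,\label{eq:K1}\\
\int_0^\infty f(x,v)^2\,\dd v&\le Kf_1(x).\label{eq:K2}
\end{align}
\end{assumption}

The kernel hypothesis of \cite[Theorem 3.2]{GKM} implies both bounds. For \eqref{eq:K1} this is \cite[Lemma 2.2]{GKM}. That hypothesis also contains the bound $\int_0^\infty(\int_u^{u+t}f\,\dd v)^2\dd u\le ct^2f_1$, which gives \eqref{eq:K2} by Fatou's lemma as $t\downarrow0$.

\section{Main results}\label{sec:main}

\subsection{The integral test and the case $1<\gamma<2$}

For a measurable $g\ge0$ on $V\times\R$ and $p\ge0$, define
\[
\Psi(g,p)=pb\|g\|_2^2+\int|z|g\,\big(e^{p(1\wedge|z|g)}-1\big)\dd\nu,\qquad\pp(g)=\sup\{p\ge0\colon\Psi(g,p)\le1\}.
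\]
Note that $\pp(g)$ decreases as $g$ increases. Call $\varphi\colon[1,\infty)\to(0,\infty)$ \emph{admissible with exponent} $\rho\in(0,1)$ if $\varphi$ is non-decreasing and unbounded and $\varphi(t)/t^\rho$ is non-increasing. For such $\varphi$ let
\[
I(r)=\int_1^\infty\exp\Big\{-\pp\Big(\frac{G_t}{r\varphi(t)}\Big)\Big\}\frac{\dd t}t,\qquad r_\varphi=\inf\{r>0\colon I(r)<\infty\},
\]
with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be admissible with exponent $\rho$. There is $c_\rho>0$, depending only on $\rho$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $r_\varphi<\infty$, then $\E|X^*(1)|<\infty$ and
\[
\limsup_{t\to\infty}\frac{|\bar X(t)|}{\varphi(t)}\le12\,r_\varphi\quad\text{a.s.}
\]
\item For every deterministic function $m$,
\[
\limsup_{t\to\infty}\frac{|X^*(t)-m(t)|}{\varphi(t)}\ge c_\rho\,r_\varphi\quad\text{a.s.}
\]
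\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:main}
Let $1<\gamma<2$ and $\varphi(t)=t^{1/\gamma}$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\E|X^*(1)|<\infty$ and \eqref{eq:MZ} holds.
\item $I(r)<\infty$ for every $r>0$.
\item For some $m\in\R$ and every $\varepsilon>0$,
\[
\int_1^\infty\P\big(|X^*(t)-mt|>\varepsilon t^{1/\gamma}\big)\frac{\dd t}t<\infty .
\]
\end{enumerate}
\end{cor}

Condition (c) is the analogue of the series of Baum and Katz \cite{BK}. In the Gaussian case the integrand of $I(r)$ is $t^{-1}\exp\{-r^2\varphi(t)^2/\Var X^*(t)\}$. We have not tried to optimize the constants in Theorem~\ref{thm:main}.

\subsection{The case $\gamma\le1$}

Here only individual Poisson points matter. Consider the condition
\begin{equation}\label{eq:J}\tag{$J_\gamma$}
\nu\Big(\Big\{(x,s,z)\colon\sup_{t\ge1}\frac{|z|G_t(x,s)}{t^{1/\gamma}}>r\Big\}\Big)<\infty\quad\text{for some }r>0 .
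\end{equation}

\begin{theorem}\label{thm:small}
\begin{enumerate}[label=(\roman*)]
\item If $0<\gamma\le1$ and \eqref{eq:J} holds, then \eqref{eq:MZ} holds. Moreover, $(J_1)$ is equivalent to $\E|X^*(1)|<\infty$.
\item If $\gamma>0$ and \eqref{eq:J} fails, then for every deterministic function $m$,
\begin{equation}\label{eq:div}
\limsup_{t\to\infty}t^{-1/\gamma}|X^*(t)-m(t)|=\infty\quad\text{a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

For $\gamma\le1$ the hypotheses of \cite{GKM} imply \eqref{eq:J}. If $\E|X(1)|<\infty$, then $(J_1)$ holds. Otherwise the Fubini conditions assumed there give $(J_1)$ for the jumps with $|z|\le1$, and they directly bound the measure of the points with $|z|>1$, $s\le0$. By causality, a point with $s>0$ in the set in \eqref{eq:J} satisfies $|z|f_1(x)>r(1\vee s)^{1/\gamma}$, so the remaining points are controlled by \eqref{eq:C}.

\subsection{Law of the iterated logarithm}

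\begin{theorem}\label{thm:lil}
Let $\sigma^2=\big(b+\int z^2\lambda(\dd z)\big)\int_Vf_1^2\,\dd\pi\in(0,\infty]$. If $\sigma<\infty$, then
\[
\limsup_{t\to\infty}\frac{\pm\bar X(t)}{\sqrt{2t\log\log t}}=\sigma\quad\text{a.s.}
\]
More precisely, $\bar X(t)-L(t)=o(\sqrt{t\log\log t})$ a.s., where $L$ is the L\'evy process $L(t)=\int_{V\times(0,t]}f_1\,\dd(\Lambda-\E\Lambda)$.

If $\sigma=\infty$, then $\limsup|X^*(t)-m(t)|/\sqrt{t\log\log t}=\infty$ a.s.\ for every deterministic function $m$.
\end{theorem}

In the setting of \cite{GKM}, condition $(C_2)$ implies $\sigma<\infty$. Thus the exact LIL replaces the bound $\sqrt t\log t$ obtained there for non-integrable small jumps.

\subsection{Moment conditions and rate of growth}

Let $1<\gamma<2$ and $f_1<\infty$. A measurable $\ell\colon V\to[1,\infty)$ is a \emph{time scale} if, for some $K\ge1$,
\[
\ell(x)\int_\R f(x,v)^2\dd v\le Kf_1(x)^2\quad\text{whenever }\ell(x)>1 .
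\]
The function $\ell\equiv1$ is always a time scale, and $\ell=1\vee f_1$ is one under \eqref{eq:K2}. With $h=f_1\ell^{-1/\gamma}$, consider
\begin{equation}\label{eq:M}\tag{$M_\gamma$}
\int_V\ell\,\Big(bh^2+\int_\R(|z|h)^2\wedge(|z|h)^\gamma\,\lambda(\dd z)\Big)\dd\pi<\infty .
\end{equation}

\begin{theorem}\label{thm:moment}
Let $1<\gamma<2$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:M} holds for some time scale, then \eqref{eq:MZ} holds.
\item Suppose that Assumption~\ref{as:2} holds, $b=0$, and either $\int_{|z|\le1}|z|^\gamma\lambda(\dd z)<\infty$ or
\begin{equation}\label{eq:reg}
\int_{|z|\le u}z^2\lambda(\dd z)=O\big(u^2\lambda(\{|z|>u\})\big)\quad\text{as }u\downarrow0 .
\end{equation}
Then \eqref{eq:MZ} holds if and only if \eqref{eq:M} holds with $\ell=1\vee f_1$. If it fails, then \eqref{eq:div} holds.
\end{enumerate}
\end{theorem}

Bound $u^2\wedge u^\gamma$ by $u^\beta$ for the small jumps and by $u^\gamma$ for the large ones. Part (i), with $\ell\equiv1$ or $\ell=1\vee f_1$, then gives the following.

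\begin{cor}\label{cor:suff}
Let $1<\gamma<2$, $f_1\in L^1(\pi)$ and $\int_{|z|>1}|z|^\gamma\lambda(\dd z)<\infty$. Let $\beta\in[\gamma,2]$ satisfy $\int_{|z|\le1}|z|^\beta\lambda(\dd z)<\infty$, with $\beta=2$ if $b>0$. Then \eqref{eq:MZ} holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $f_1\in L^\beta(\pi)$;
\item $f_1\in L^{1+\beta(1-1/\gamma)}(\pi)$ and \eqref{eq:K2} holds.
\end{enumerate}
\end{cor}

If $\lambda\ne0$ and $f_1\in L^1(\pi)$, then \eqref{eq:C} forces $f_1\in L^\gamma(\pi)$ and $\int_{|z|>1}|z|^\gamma\dd\lambda<\infty$. So (a), with $\beta\vee\gamma$ in place of $\beta$, contains Theorems 3.1 and 3.2(i) of \cite{GKM} for $1<\gamma<2$, with no logarithm and no shape assumption. Case (b) contains their Theorem 3.2(ii) and adds the endpoint, since $\beta(1-1/\gamma)\le\alpha$ means $\gamma\le(1-\alpha/\beta)^{-1}$.

Now let Assumption~\ref{as:2} hold and $b=0$. If $\int_{|z|\le1}|z|^\gamma\dd\lambda<\infty$, then \eqref{eq:M} and \eqref{eq:C} both mean $\int|z|^\gamma\dd\lambda\int f_1^\gamma\dd\pi<\infty$, so \eqref{eq:C} is necessary and sufficient. If instead $\lambda(\{|z|>u\})\asymp u^{-\beta}$ as $u\downarrow0$, with $0<\beta<2$, then \eqref{eq:reg} holds. Evaluating \eqref{eq:M} shows that \eqref{eq:MZ} holds \emph{if and only if} $\int_{|z|>1}|z|^\gamma\dd\lambda<\infty$ and
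\begin{equation}\label{eq:table}
\begin{cases}
\int_Vf_1^\gamma\,\dd\pi<\infty,&\beta<\gamma,\\[2pt]
\int_Vf_1^\gamma\log(1\vee f_1)\,\dd\pi<\infty,&\beta=\gamma,\\[2pt]
\int_Vf_1^{1+\beta(1-1/\gamma)}\,\dd\pi<\infty,&\beta>\gamma .
\end{cases}
\end{equation}

\section{Examples}\label{sec:examples}

Throughout this section $1<\gamma<2$.

\subsection{SupOU, trawl and supfOU processes}

Let $V=(0,\infty)$ and $f(x,v)=\Gamma(\kappa)^{-1}(xv)^{\kappa-1}e^{-xv}\bone(v>0)$, with $f_1(x)=1/x$ integrable. This is the supfOU kernel of \cite{GKM}, and $\kappa=1$ gives the supOU process. Assumption~\ref{as:2} holds for $\kappa>1/2$, so Theorem~\ref{thm:moment}(ii) and \eqref{eq:table} apply. Corollary~\ref{cor:suff}(a) and Theorems~\ref{thm:main}--\ref{thm:lil} apply for every $\kappa>0$. For non-integrable small jumps, \cite{GKM} requires $\kappa\ge1$.

A trawl kernel has the form $f(x,v)=\bone(0\le v\le f_1(x))$ with $f_1\in L^1(\pi)$. It satisfies Assumption~\ref{as:2} with $K=1$.

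\subsection{Moving average processes}

Let $V$ be a single point and $f\in L^1(\R)$. With $\ell\equiv1$, condition \eqref{eq:M} says that $\int_{|z|>1}|z|^\gamma\dd\lambda<\infty$. This gives \eqref{eq:MZ} for every such kernel, including $(1+v)^{-\kappa}\bone(v\ge0)$ with $1<\kappa\le2$, which \cite{GKM} excludes.

\subsection{A process with a finite positive upper limit}\label{sec:counter}

Take $V=\{16,17,\dots\}$, $\pi(\{k\})=2^{-k}$, $\lambda=\delta_1$, $a=b=0$ and
\[
f(k,v)=d_k2^{k(1/\gamma-1)}\bone(0\le v\le2^k),\qquad d_k=\frac{\log\log k}{\log k}.
\]
Let $\varphi(t)=t^{1/\gamma}$, $t\in[2^k,2^{k+1}]$ and $g=G_t/(r\varphi(t))$. On the $j$th component, with $u=t2^{-j}$, we have $g\le r^{-1}d_j(1\wedge u)u^{-1/\gamma}$, and the integral of $g$ equals $r^{-1}d_ju^{1-1/\gamma}$. Hence $g\le cd_k/r$ and $\|g\|_2^2\le cd_k^2/r^2$, so
\[
\Psi(g,p)\le cp(d_k/r)^2e^{cpd_k/r}.
\]
For $p=2\log k$ and $r>2c$ this tends to $0$. Therefore $r_\varphi<\infty$.

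On the other hand, $g\ge y:=d_k/(4r)$ on the set $\{k\}\times[-2^{k-1},2^{k-1}]$, which has measure one. So for large $k$ we have $\pp(g)\le y^{-1}\log(1+1/y)\sim4r\log k$, and $r_\varphi\ge1/4$.

Thus $\limsup|\bar X(t)|/t^{1/\gamma}$ is positive and finite, which cannot happen for i.i.d.\ sums. Neither large jumps nor the variance detect this. The set in \eqref{eq:J} has finite measure for every $r$, and the Gaussian MMA process with the same covariance satisfies \eqref{eq:MZ}, because $d_k^2\log k\to0$.

With $d_k=1/\log k$ instead, the same upper bound gives $r_\varphi=0$. Then \eqref{eq:MZ} holds although \eqref{eq:C} fails.

\section{Proofs}\label{sec:proofs}

The letter $c$ denotes a finite positive constant that may vary.

\subsection{Auxiliary results}

The restrictions of $\Lambda$ to the slabs $V\times(k,k+1]$ are i.i.d., so the unit time shift is ergodic. Hence $\limsup|X^*(t)|/\varphi(t)$ is a.s.\ constant whenever $\varphi(t)\to\infty$ and $\varphi(t+1)/\varphi(t)\to1$.

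Let $\tilde X$ be the difference of two independent copies of $X^*$. It is driven by a symmetric basis, for which $\Psi$ is doubled. By the zero--one law applied to $\tilde X$,
\begin{equation}\label{eq:sym}
\P\Big(\limsup\frac{|X^*(t)-m(t)|}{\varphi(t)}\le L\Big)>0\ \Longrightarrow\ \limsup\frac{|\tilde X(t)|}{\varphi(t)}\le2L\ \text{ a.s.}
\end{equation}

For independent symmetric random vectors $\xi_i$ in a finite-dimensional normed space and $|\alpha_i|\le1$, L\'evy's inequality and the contraction principle \cite[Proposition 2.3 and Theorem 4.4]{LT} state that
\begin{equation}\label{eq:levy}
\P\big(\max_i\|\xi_i\|>r\big)\vee\P\Big(\Big\|\sum\alpha_i\xi_i\Big\|>r\Big)\le2\,\P\Big(\Big\|\sum\xi_i\Big\|>r\Big).
\end{equation}
We use two consequences. First, let $Y$ be a symmetric infinitely divisible vector with L\'evy measure $\Pi$. Conditioning on the number of jumps of norm larger than $r$ gives
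\begin{equation}\label{eq:jump}
1-e^{-\Pi(\|y\|>r)}\le2\,\P(\|Y\|>r).
\end{equation}
Second, let $\Lambda$ be symmetric and $0\le u\le g$. Approximating $u/g$ by simple functions gives
\begin{equation}\label{eq:contr}
\P\Big(\Big|\int u\,\dd\Lambda\Big|>r\Big)\le2\,\P\Big(\Big|\int g\,\dd\Lambda\Big|>r\Big).
\end{equation}

\begin{lemma}\label{lem:psi}
Let $g\ge0$ be measurable.
\begin{enumerate}[label=(\alph*)]
\item $\Psi(g/K,p)\le\Psi(g,p)/K$ for $K\ge1$, and $\Psi(g,p+k)\le2e^k\Psi(g,p)$ for $p\ge1$, $k\ge0$.
\item $e^{-\pp(g)}\le W(g):=b\|g\|_2^2+\int(|z|g)^2\wedge(|z|g)\,\dd\nu$.
\item $e^{-\pp(g)}\le e^{-1/(2v)}+2w$, where $v=(b+\int z^2\dd\lambda)\|g\|_2^2$ and $w=\int(|z|g)^3\wedge(|z|g)\,\dd\nu$.
\item If $Y=\int g\,\dd\Lambda$ and $\pp(g)\ge1$, then $\E|Y|<\infty$ and $\E(|Y-\E Y|-2)_+\le4e^{-\pp(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is clear. For the second, use $(p+k)/p\le e^k$ and, for $0<y\le1$,
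\[
\frac{e^{(p+k)y}-1}{e^{py}-1}=1+\frac{e^{ky}-1}{1-e^{-py}}\le1+\frac{y(e^k-1)}{y(1-e^{-1})}\le2e^k .
\]
For $0\le y\le1$ we have $e^{py}-1\le y(e^p-1)$ and $e^{py}-1\le py+y^2e^p$. Thus $\Psi(g,p)\le(e^p-1)W(g)$ and $\Psi(g,p)\le pv+e^pw$, which give (b) and (c).

For (d), let $1\le p\le\pp(g)$ be finite, so that $\Psi(g,p)\le1$. Then $\int|z|g\bone(|z|g>1)\dd\nu\le(e^p-1)^{-1}$. Write $Y-\E Y=Y'+Y''$, where $Y''$ is the compensated sum of the jumps with $|z|g>1$. Then $\E|Y''|\le2/(e^p-1)$. Since $e^u-1-u\le|u|(e^{|u|}-1)$, we have $\log\E e^{\pm pY'}\le p\Psi(g,p)\le p$. The inequality $u_+\le e^{pu-1}$ now gives $\E(|Y'|-2)_+\le2e^{-p-1}$. Adding the two bounds proves (d).
\end{proof}

The next lemma follows the argument of \cite{NW}. Its suprema are over rational times.

\begin{lemma}\label{lem:max}
Let $T>0$ be rational, and let $D$ be a measurable set such that $\int_D(|z|G_T)^2\wedge(|z|G_T)\,\dd\nu<\infty$. Put $M(t)=\int G_t\,\dd\Lambda^G+\int_DzG_t\,\dd(\mu-\nu)$. Then for $R>0$,
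\[
\P\Big(\sup_{t\le T}|M(t)|>3R\Big)\le\frac{\E(|M(T)|-2R)_+}R,\qquad\E\sup_{t\le T}M(t)^2\le5\,\E M(T)^2 .
\]
\end{lemma}

\begin{proof}
Fix $0=t_0<\dots<t_n=T$ and let $S_k=M(t_k)$. Since $G_t$ increases in $t$, the increments of $(S_k)$ are limits of linear combinations, with non-negative coefficients, of independent variables $\Lambda^G(V_j)$ and $\pm(\mu-\nu)(D_j)$. Here the sign is that of $z$ on $D_j$. Hence the increments are associated \cite{EPW}, that is, any two increasing functions of them are non-negatively correlated.

With $A_k=\{\max_{j\le k}S_j>3R\}$ it follows that
\[
\E S_n\bone(A_n)=\sum_{k=1}^n\E S_k\bone(A_k\setminus A_{k-1})+\sum_{k=1}^n\E(S_k-S_{k-1})\bone(A_{k-1})\ge3R\,\P(A_n).
\]
Therefore $R\,\P(A_n)\le\E(S_n-2R)_+$. Add the same bound for $-S$ and refine the partition to get the first claim. The second follows by multiplying the first by $18R$ and integrating in $R$.
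\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Lambda$ be symmetric and $\delta=1/32$. Let $h_m\ge0$ be $\Lambda$-integrable with $\sum_m\P(|\int h_m\dd\Lambda|>\delta)<\infty$. Then $\sum_m\nu(|z|h_m>\delta)<\infty$, and there are $\theta_m\in(0,\infty)$ with $\sum_me^{-\theta_m}<\infty$ and
\begin{equation}\label{eq:theta}
\theta_mb\|h_m\|_2^2+\int_{|z|h_m\le\delta}|z|h_m\big(e^{\theta_m|z|h_m}-1\big)\dd\nu\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:jump}. Let $Z_m$ be $\int h_m\dd\Lambda$ with the jumps $|z|h_m>\delta$ removed. By \eqref{eq:levy}, $\sum_m\P(|Z_m|>\delta)<\infty$. If $Z_m=0$, take $\theta_m=m+1$. Otherwise write $y=|z|h_m$ and $\kappa(\theta)=\log\E e^{\theta Z_m}$, so that
\[
\kappa'(\theta)=\theta b\|h_m\|_2^2+\int_{y\le\delta}y\sinh(\theta y)\,\dd\nu .
\]
Define $\theta_m$ by $\kappa'(\theta_m)=1/2$. Then \eqref{eq:theta} holds, because $e^u-1\le2\sinh u$ for $u\ge0$.

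Let $v=\Var Z_m$. Since $1-\cos u\ge u^2/3$ on $[0,1]$, for large $m$
\[
e^{-32^2v/3}\ge\E\cos(32Z_m)\ge\cos1-2\,\P(|Z_m|>\delta)\ge1/2 .
\]
Thus $v\le1/400$ and $\kappa'(32)\le32v\sinh1<1/2$. So $\theta_m\ge32$ for large $m$.

Under the probability measure with density $e^{\theta_mZ_m-\kappa(\theta_m)}$, the variable $Z_m$ has mean $1/2$. Since $\coth u\le1+1/u$, its variance is
\[
\kappa''(\theta_m)\le(\delta+1/\theta_m)\,\kappa'(\theta_m)\le1/32 .
\]
By Chebyshev's inequality, this measure gives probability at least $1/2$ to $\{1/4<Z_m<3/4\}$. As $\kappa\ge0$, we get $\P(Z_m>1/4)\ge e^{-\theta_m}/2$, which proves the summability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let $r>r_\varphi$ and $p_n=\pp\big(G_{2^n}/(2r\varphi(2^n))\big)$. For $t\in[2^n,2^{n+1}]$ we have $G_t/\varphi(t)\ge G_{2^n}/(2\varphi(2^n))$. Hence $I(r)<\infty$ gives $\sum_ne^{-p_n}<\infty$.

In particular $p_n\ge1$ eventually, so $X^*$ has finite mean by Lemma~\ref{lem:psi}(d). By stationarity of the increments, $\E\bar X(t)=0$ for rational $t$. Lemmas~\ref{lem:psi}(d) and \ref{lem:max}, the latter with $R=2r\varphi(2^n)$, give for large $n$
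\begin{equation}\label{eq:upper}
\P\Big(\sup_{t\le2^n}|\bar X(t)|>6r\varphi(2^n)\Big)\le4e^{-p_n}.
\end{equation}
Since $\varphi(2^n)\le2\varphi(t)$ on $[2^{n-1},2^n]$, the Borel--Cantelli lemma completes the proof. \qed

\medskip
Continuity of $X^*$ was used only to pass from rational to real times. Along the integers, the bound therefore holds for any non-negative kernel whose functions $G_t$ are $\Lambda$-integrable.

\subsection{Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:main}}

Fix an integer $B$ with $B^{\rho-1}\le1/5$, and put $t_n=B^n$. For $n\ge0$ let $\cD_n$ be the family of intervals $[kt_n,(k+1)t_n)$, $k\in\mathbb Z$, and let $\cD=\bigcup_n\cD_n$. For $I\in\cD_n$, write $|I|=t_n$ and $I^\pm=I\pm t_n$, and define
\[
w_I(x)=\frac1{\varphi(t_n)}\int_If(x,v)\,\dd v,\qquad w_n^*(x)=\sup_{I\in\cD_n}w_I(x).
\]
The following deterministic lemma separates the scales.

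\begin{lemma}\label{lem:sparse}
Suppose that $w_n^*(x)\to0$ for $\pi$-a.e.\ $x$. Then there are measurable functions $u_m\ge0$ on $V\times\R$, $m\ge0$, such that the sets $\{u_m>0\}$ are disjoint and the following hold for $\pi$-a.e.\ $x$.
\begin{enumerate}[label=(\alph*)]
\item $u_m\le G_{2t_m}/\varphi(t_m)$.
\item If $\phi\colon[0,\infty)\to[0,\infty]$, $\phi(0)=0$ and $\phi(u)/u$ is non-decreasing, then
\[
\int_\R\phi\Big(\frac{G_{t_n}}{2\varphi(t_n)}\Big)\dd s\le4\sum_{m\ge n}5^{n-m}\int_\R\phi(u_m)\,\dd s .
\]
\item For every $\delta>0$,
\[
\sum_m\int_\R u_m\bone(u_m>\delta)\,\dd s\le3B\delta\sum_m\Leb(\{s\colon u_m>\delta\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ with $w_n^*(x)\to0$; for other $x$ put $u_m=0$. For $J\in\cD_m$ and $n\le m$, admissibility gives
\begin{equation}\label{eq:pack}
\sum_{I\in\cD_n,\,I\subset J}|I|w_I=\frac{t_n\varphi(t_m)}{t_m\varphi(t_n)}\,|J|w_J\le5^{n-m}|J|w_J .
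\end{equation}
Call $I\in\cD$ a \emph{record} if $w_I>w_J$ for every $J\in\cD$ with $J\supsetneq I$. By \eqref{eq:pack}, the records strictly contained in any $J\in\cD$ have total length at most $|J|\sum_{k\ge1}5^{-k}=|J|/4$. For a record $J$ let
\[
E_J=J^-\setminus\bigcup\{I^-\colon I\text{ is a record},\ |I|<|J|\}.
\]
These sets are pairwise disjoint. If $|I|<|J|$ and $I^-$ meets $J^-$, then $I\subset J^-$ or $I\subset J$. Hence $\Leb(E_J)\ge|J|/2$. Define
\[
u_m(x,s)=\sum_{J\in\cD_m\text{ record}}w_J(x)\,\bone(-s\in E_J).
\]
Only countably many operations are involved, so $u_m$ is jointly measurable. If $J\in\cD_m$ and $-s\in J^-$, then $J\subset[-s,2t_m-s]$. This proves (a).

If $-s\in I\in\cD_n$, then $G_{t_n}(x,s)/\varphi(t_n)\le w_I+w_{I^+}$. So the left side of (b) is at most $2\sum_{I\in\cD_n}|I|\phi(w_I)$. For $I$ with $w_I>0$, take the largest interval that maximizes $w_J$ among all $J\supset I$. It exists because $w_m^*\to0$, it is a record, and it satisfies $w_J\ge w_I$. Therefore, by \eqref{eq:pack},
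\begin{align*}
\sum_{I\in\cD_n}|I|\phi(w_I)
&\le\sum_{m\ge n}\ \sum_{J\in\cD_m\text{ record}}\frac{\phi(w_J)}{w_J}\sum_{I\in\cD_n,\,I\subset J}|I|w_I\\
&\le\sum_{m\ge n}5^{n-m}\sum_{J\in\cD_m\text{ record}}|J|\phi(w_J).
\end{align*}
Since $|J|\le2\Leb(E_J)$, (b) follows.

For (c), let $\mathcal J$ be the family of maximal intervals with $w_J>\delta$. Each of them is a record, and comparison with its parent gives $w_J\le B\delta$. By \eqref{eq:pack}, the left side of (c) is at most
\[
\sum_{I\colon w_I>\delta}|I|w_I\le\frac54\sum_{J\in\mathcal J}|J|w_J\le\frac52B\delta\sum_{J\in\mathcal J}\Leb(E_J).
\]
This is bounded by the right side of (c).
\end{proof}

\begin{proposition}\label{prop:nec}
Let $\Lambda$ be symmetric, $L>0$ and $\tau_n\in[2t_n,B^2t_n]$. If $\limsup_n|X^*(\tau_n)|/\varphi(\tau_n)\le L$ a.s., then $r_\varphi\le4608B^3L$.
\end{proposition}

\begin{proof}
Put $g_n=G_{\tau_n}/\varphi(\tau_n)$ and $Y_n=\int g_n\dd\Lambda$.

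\emph{Step 1: Lemma~\ref{lem:sparse} applies.} Let $\omega(u)=bu^2+\int1\wedge(zu)^2\lambda(\dd z)$. This function is continuous, non-decreasing and positive for $u>0$. The infinitely divisible variables $Y_n$ form a tight sequence, so $\sup_n\iint\omega(g_n)\,\dd s\,\dd\pi<\infty$. For $I\in\cD_n$ and $-s\in I^-$ we have $g_n\ge w_I/B^2$. Hence $\int\omega(w_n^*/B^2)\dd\pi\le c/t_n$. Summing over $n$ shows that $w_n^*\to0$ $\pi$-a.e.

\emph{Step 2: independent variables.} Let $u_m$ be given by Lemma~\ref{lem:sparse}, and let $A_m=\{u_m>0\}$. The variables $Z_m=\int_{A_m}g_m\dd\Lambda$ are independent. The vector $(Y_j)_{N\le j\le N'}$ is the sum of the independent symmetric vectors $(\int_{A_m}g_j\dd\Lambda)_j$, $N\le m\le N'$, and of an independent symmetric remainder. The $m$th of these vectors has $Z_m$ as a coordinate. Apply \eqref{eq:levy} with the maximum norm and let $N'\to\infty$. For large $N$ this gives
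\[
\P\Big(\sup_{m\ge N}|Z_m|>2L\Big)\le2\,\P\Big(\sup_{j\ge N}|Y_j|>2L\Big)\le\frac12 .
\]
By independence, $\sum_m\P(|Z_m|>2L)<\infty$.

Put $R=64B^2L$, $h_m=u_m/R$ and $\delta=1/32$. Lemma~\ref{lem:sparse}(a) gives $u_m\le B^2g_m\bone(A_m)$. So \eqref{eq:contr} yields $\sum_m\P(|\int h_m\dd\Lambda|>\delta)<\infty$.

\emph{Step 3: the test for $h_m$.} Let $\theta_m$ be given by Lemma~\ref{lem:lower}, and put $\beta_m=\int|z|h_m\bone(|z|h_m>\delta)\dd\nu$. Apply Lemma~\ref{lem:sparse}(c) at the level $R\delta/|z|$, multiply by $|z|/R$ and integrate in $x$ and $z$. We obtain
\[
\sum_m\beta_m\le3B\delta\sum_m\nu(|z|h_m>\delta)<\infty .
\]
Let $p_m=\theta_m\wedge\log(1/\beta_m)$. Then $\sum_me^{-p_m}<\infty$. For all large $m$ we have $p_m\ge1$ and, by \eqref{eq:theta}, $\Psi(h_m,p_m)\le1+e^{p_m}\beta_m\le2$.

\emph{Step 4: the test for $G_t$.} Put $q_n=\min_{m\ge n}(p_m+m-n)$. Then
\[
\sum_ne^{-q_n}\le\sum_me^{-p_m}\sum_{k\ge0}e^{-k}<\infty .
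\]
By Lemma~\ref{lem:psi}(a), $\Psi(h_m,q_n)\le4e^{m-n}$ for large $n$ and all $m\ge n$. For fixed $p$ we can write $\Psi(g,p)=\iint\phi(g)\,\dd s\,\dd\pi$ with $\phi(u)/u$ non-decreasing. Hence Lemma~\ref{lem:sparse}(b) gives
\[
\Psi\Big(\frac{G_{t_n}}{2R\varphi(t_n)},q_n\Big)\le16\sum_{k\ge0}(e/5)^k\le36 .
\]
For $t\in[t_{n-1},t_n]$ we have $G_t/\varphi(t)\le BG_{t_n}/\varphi(t_n)$. By Lemma~\ref{lem:psi}(a), it follows that $\pp\big(G_t/(72BR\varphi(t))\big)\ge q_n$ for these $t$. Thus $I(72BR)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that the upper limit is at most $L$ with positive probability. By \eqref{eq:sym}, Proposition~\ref{prop:nec} applies to $\tilde X$ with $\tau_n=2t_n$ and with $2L$ in place of $L$. Symmetrization doubles $\Psi$, so it does not decrease $r_\varphi$. Hence $r_\varphi\le9216B^3L$, which proves the claim with $c_\rho=(9216B^3)^{-1}$.
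\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} shows that (a) and (b) are equivalent, and \eqref{eq:upper} shows that (b) implies (c). Assume (c) and fix $\varepsilon>0$. Then $\int_1^\infty\P(|\tilde X(t)|>2\varepsilon\varphi(t))\,\dd t/t<\infty$. By Tonelli's theorem there is $u\in[1,B]$ such that $\tau_n=uB^{n+1}$ satisfies $\sum_n\P(|\tilde X(\tau_n)|>2\varepsilon\varphi(\tau_n))<\infty$. The Borel--Cantelli lemma and Proposition~\ref{prop:nec} give $r_\varphi\le9216B^3\varepsilon$. Since $\varepsilon$ is arbitrary, (b) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

We start with (ii). If the upper limit in \eqref{eq:div} is finite with positive probability, then \eqref{eq:sym} gives $\sup_{n\ge1}n^{-1/\gamma}|\tilde X(n)|<\infty$ a.s. Choose $r$ such that this supremum exceeds $r$ with probability at most $1/4$. Apply \eqref{eq:jump} to $(n^{-1/\gamma}\tilde X(n))_{n\le N}$ with the maximum norm, and let $N\to\infty$. This gives $\nu(\sup_nn^{-1/\gamma}|z|G_n>r)<\infty$. Since $G_t$ increases in $t$, \eqref{eq:J} follows.

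If $\E|X^*(1)|<\infty$, then $\sup_n|\tilde X(n)|/n<\infty$ by the ergodic theorem. The same argument then gives $(J_1)$.

For (i), let $r$ be as in \eqref{eq:J} and let $K\ge r$. For $k\in\mathbb Z$ define
\begin{gather*}
h_k(x,s,z)=|z|G_1(x,s-k)\,\bone(|z|G_1(x,s-k)>K),\qquad\eta_k=\int h_k\,\dd\mu,\\
O_k=\{h_k+\dots+h_{k+n-1}>rn^{1/\gamma}\text{ for some }n\ge1\}.
\end{gather*}
Then $\{h_k>0\}\subset O_k$. Since $h_0+\dots+h_{n-1}\le|z|G_n$, condition \eqref{eq:J} gives $\nu(O_k)=\nu(O_0)<\infty$. For a.e.\ $(x,z)$ the section of $O_0$ therefore has finite length, so $\nu$-a.e.\ point lies in only finitely many of the translates $O_k$. Consequently $H=\sum_kh_k$ is finite a.e., and $\nu(O_0)\downarrow0$ as $K\uparrow\infty$.

Consider a point outside $O_0$. Split the set of those $k\in[0,n)$ for which it lies in $O_k$ into maximal runs $\{j+1,\dots,j+l\}$. The point is not in $O_j$, so
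\[
h_{j+1}+\dots+h_{j+l}\le r(l+1)^{1/\gamma}\le r(2l)^{1/\gamma}.
\]
Sum over the runs and over the points of $\mu$, using that $u^{1/\gamma}$ is superadditive. This gives
\[
\sum_{k=0}^{n-1}\eta_k\le\int_{O_0}H\,\dd\mu+r\Big(2\sum_{k=0}^{n-1}\mu(O_k)\Big)^{1/\gamma}.
\]
The first term on the right is a.s.\ finite. By the ergodic theorem,
\begin{equation}\label{eq:eta}
\limsup_nn^{-1/\gamma}\sum_{k=0}^{n-1}\eta_k\le r(2\nu(O_0))^{1/\gamma}\quad\text{a.s.}
\end{equation}

Let $M$ be as in Lemma~\ref{lem:max} with $T=1$ and $D=\{|z|G_1\le K\}$. It is square integrable. For rational $u\in[0,1]$,
\[
X^*(u)=M(u)+\int_{D^c}zG_u\,\dd\mu+d(u),
\]
where $d$ is deterministic. The function $d$ is bounded, because the other three terms are a.s.\ bounded. By Lemma~\ref{lem:max} and stationarity,
\[
\xi_k:=\sup_{0\le u\le1}|X^*(k+u)-X^*(k)|\le\eta_k+R_k,
\]
where $(R_k)$ is stationary and integrable.

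If $\gamma<1$, then $\sum_{k<n}R_k=O(n)=o(n^{1/\gamma})$ a.s. So \eqref{eq:MZ} follows from \eqref{eq:eta} on letting $K\to\infty$. If $\gamma=1$, then \eqref{eq:eta} and the ergodic theorem force $\E\eta_0<\infty$. Thus $\E\xi_0<\infty$, and \eqref{eq:MZ} follows from the ergodic theorem and $\xi_n/n\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:lil}}

The function $\varphi(t)=\sqrt{t\log\log(t\vee e^e)}$ is admissible with exponent $3/4$.

Suppose that $\sigma<\infty$. We apply Lemma~\ref{lem:psi}(c) to $g=G_t/(r\varphi(t))$. By \eqref{eq:G}, for $t\ge e^e$ we have $v\le\sigma^2/(r^2\log\log t)$. So $e^{-1/(2v)}$ is integrable with respect to $\dd t/t$ when $r>\sqrt2\sigma$. With $\phi(u)=u^3\wedge u$, \eqref{eq:G} also gives
\[
\int_1^\infty w\,\frac{\dd t}t\le\int_V\int_\R\int_0^\infty\phi\Big(\frac{|z|f_1}{r\sqrt t}\Big)\dd t\,\dd\lambda\,\dd\pi\le\frac{4\sigma^2}{r^2}.
\]
Hence $r_\varphi\le\sqrt2\sigma$, and Theorem~\ref{thm:main}(i) yields
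\begin{equation}\label{eq:blil}
\limsup_n|\bar X(n)|/\varphi(n)\le17\sigma\quad\text{a.s.}
\end{equation}

Let $\bar\Lambda=\Lambda-\E\Lambda$, so that $\bar X(n)=\int G_n\dd\bar\Lambda$. Split $f=f'+f''$ with $f'=f\bone(|v|\le N)$, and split $\bar X$ and $L$ accordingly. The constant $\sigma''$ associated with $f''$ tends to $0$ as $N\to\infty$, by dominated convergence. By \eqref{eq:blil} and the Hartman--Wintner LIL,
\[
\limsup_n|\bar X''(n)-L''(n)|/\varphi(n)\le19\sigma''\quad\text{a.s.}
\]
Next, $\bar X'(n)-L'(n)=U_n-U_0$, where
\[
U_n=\int\chi(x,s-n)\,\dd\bar\Lambda,\qquad\chi(x,s)=\int_{-\infty}^{-s}f'(x,v)\,\dd v-f_1'(x)\bone(s\le0).
\]
Since $|\chi|\le f_1\bone(|s|\le N)$, the $U_n$ are identically distributed and square integrable. Hence $U_n=o(\sqrt n)$ a.s. Letting $N\to\infty$, we get $\bar X(n)-L(n)=o(\varphi(n))$ a.s.

The oscillations of $\bar X$ and $L$ on $[n,n+1]$ are square integrable, by Lemma~\ref{lem:max} and Doob's inequality, so they are also $o(\sqrt n)$ a.s. Thus $\bar X(t)-L(t)=o(\varphi(t))$. Since $\Var L(1)=\sigma^2$, the LIL follows from the Hartman--Wintner theorem.

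Now suppose that $\sigma=\infty$. Choose sets $V_N\uparrow V$ of finite measure. Replace $f$ by $(f\wedge N)\bone(x\in V_N,|v|\le N)$, and replace $\lambda$ by its restriction to $[-N,N]$. This does not increase $\Psi$, and hence does not increase $r_\varphi$. The new constants $\sigma_N$ are finite and tend to infinity. The LIL just proved and Theorem~\ref{thm:main}(i), both taken along the integers, give $\sqrt2\sigma_N\le12r_\varphi$. So $r_\varphi=\infty$, and Theorem~\ref{thm:main}(ii) applies. \qed

\subsection{Proof of Theorem~\ref{thm:moment}}

(i) We have $W(g/r)\le(1\vee r^{-2})W(g)$. By Lemma~\ref{lem:psi}(b) and Corollary~\ref{cor:main}, it therefore suffices to show that $\int_1^\infty W(g_t)\,\dd t/t<\infty$, where $g_t=t^{-1/\gamma}G_t$.

By \eqref{eq:G} and the definition of a time scale, $\int G_t^2\dd s\le Ktf_1^2(1\wedge t/\ell)$ for $t\ge1$. Since $1<\gamma<2$,
\[
\int_1^\infty\int_\R g_t^2\,\dd s\,\frac{\dd t}t\le Kf_1^2\int_0^\infty(1\wedge t/\ell)\,t^{-2/\gamma}\dd t=c\,\ell h^2 .
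\]
Also by \eqref{eq:G}, with $y=|z|f_1$,
\[
\int_1^\infty\int_\R(|z|g_t)^2\wedge(|z|g_t)\,\dd s\,\frac{\dd t}t\le\int_0^\infty\frac{y^2}{t^{2/\gamma}}\wedge\frac y{t^{1/\gamma}}\,\dd t=cy^\gamma=c\,\ell(|z|h)^\gamma .
\]
Use the first bound for the Gaussian part and the smaller of the two for the jumps. This shows that $\int_1^\infty W(g_t)\,\dd t/t$ is at most a constant times the integral in \eqref{eq:M}.

(ii) By (i) and Theorem~\ref{thm:small}(ii), it suffices to deduce \eqref{eq:M} from \eqref{eq:J}. Here $\ell=1\vee f_1$, so $h=f_1\wedge f_1^{1-1/\gamma}$. Let $r$ be as in \eqref{eq:J}, and put $R=3r(4K)^{1/\gamma}$.

Suppose that $|z|h>R$. Then $t=(|z|f_1/(3r))^\gamma$ satisfies $t\ge4K\ell$. By \eqref{eq:K1} and Markov's inequality, $\int_0^{t/2}f\,\dd v\ge f_1/2$. Thus $|z|G_t(x,s)\ge|z|f_1/2>rt^{1/\gamma}$ for all $s\in[0,t/2]$. Hence \eqref{eq:J} implies
\begin{equation}\label{eq:big}
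\int_V\int_\R\ell\,(|z|h)^\gamma\,\bone(|z|h>R)\,\dd\lambda\,\dd\pi<\infty .
\end{equation}
Recall that $\ell h^\gamma=f_1^\gamma$. Fixing a suitable $x$ in \eqref{eq:big} gives $\int_{|z|>1}|z|^\gamma\dd\lambda<\infty$. Fixing a suitable $z$ and using $f_1\in L^1(\pi)$ gives $f_1\in L^\gamma(\pi)$. So the part of \eqref{eq:M} over $|z|>1$ is finite, and the same holds for the part over $|z|\le1$ if $\int_{|z|\le1}|z|^\gamma\dd\lambda<\infty$.

Under \eqref{eq:reg}, it remains to treat the points with $|z|\le1$ and $|z|h\le R$. Choose $h_0$ large. On $\{h>h_0\}$ we have
\[
\ell h^2\int_{|z|\le R/h}z^2\dd\lambda\le c\,\ell\,\lambda(\{|z|h>R\}),
\]
which is $\pi$-integrable by \eqref{eq:big}. On $\{h\le h_0\}$ we have $\ell h^2\le cf_1$, and $\int_{|z|\le1}z^2\dd\lambda<\infty$. This proves \eqref{eq:M}. \qed

\begin{thebibliography}{99}

\bibitem{BK} L.~E. Baum and M.~Katz. Convergence rates in the law of large numbers. \emph{Trans. Amer. Math. Soc.} 120 (1965), 108--123.

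\bibitem{Cuny} C.~Cuny. A compact LIL for martingales in 2-smooth Banach spaces with applications. \emph{Bernoulli} 21 (2015), 374--400.

\bibitem{EPW} J.~D. Esary, F.~Proschan and D.~W. Walkup. Association of random variables, with applications. \emph{Ann. Math. Statist.} 38 (1967), 1466--1474.

\bibitem{GK} D.~Grahovac and P.~Kevei. Almost sure growth of integrated supOU processes. arXiv:2402.01196.

\bibitem{GKM} D.~Grahovac, P.~Kevei and D.~Mihal\v{c}i\'c. Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes. arXiv:2601.14748.

\bibitem{GM} D.~Grahovac and M.~Miki\'c. Limit theorems for integrated mixed moving average processes. arXiv:2612.07117.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LN} A.~K. Lerner and F.~Nazarov. Intuitive dyadic calculus: the basics. \emph{Expo. Math.} 37 (2019), 225--265.

\bibitem{LS} S.~Louhichi and P.~Soulier. Marcinkiewicz--Zygmund strong laws for infinite variance time series. \emph{Stat. Inference Stoch. Process.} 3 (2000), 31--40.

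\bibitem{Nagaev} S.~V. Nagaev. On necessary and sufficient conditions for the strong law of large numbers. \emph{Theory Probab. Appl.} 17 (1973), 573--581.

\bibitem{NW} C.~M. Newman and A.~L. Wright. Associated random variables and martingale inequalities. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 361--371.

\bibitem{RR} B.~S. Rajput and J.~Rosi\'nski. Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82 (1989), 451--487.

\end{thebibliography}

\end{document}
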